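\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Counting Perfect Matchings in Random Hypergraphs via Overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic algorithm that approximates the number of perfect matchings (exact covers) of a random $d$-regular $k$-uniform hypergraph on $n$ vertices within a factor $1\pm\eps$, in time polynomial in $n$ and $1/\eps$.
\begin{enumerate}[label=(\roman*)]
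\item It works for all fixed $d$ and $k$, and in particular at \emph{every} degree above the existence threshold of Cooper, Frieze, Molloy, and Reed.
\item With high probability over the hypergraph, it is correct for all $\eps$ simultaneously.
\item Unless $\eps$ is exponentially small in $n$, the exponent of the running time is an absolute constant.
\end{enumerate}
To our knowledge no such algorithm, even a randomized one, was known above the threshold for any $k\ge3$. The main tool is an inequality for two arbitrary set families in random relative position. It shows that if the overlap of two common members is subgaussian in the second moment, then the harmonic expansion of the number of common members converges exponentially fast.
\end{abstract}

\section{Introduction}

For a hypergraph $H$ on $n$ vertices, let $Z(H)$ be the number of its \emph{perfect matchings}, that is, sets of edges that cover each vertex exactly once. A \emph{fully polynomial time approximation scheme} (FPTAS) is a deterministic algorithm that outputs $\widehat Z$ with
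\[
|\widehat Z-Z(H)|\le \eps Z(H)
\]
in time polynomial in $n$ and $1/\eps$. For graphs, randomized approximation schemes go back to Jerrum and Sinclair \cite{JS89}, and one for all graphs was recently announced in \cite{Ope26}. For edges of size $k\ge3$, deciding whether $Z(H)>0$ is already NP-complete \cite{Kar72}. This leaves the question of whether the problem is tractable on sparse random instances.

We answer this question for random regular hypergraphs, using the following general setup. Let $N=dn$, let $\cA$ and $\cB$ be nonempty families of $n$-element subsets of $[N]$, and put $Z=|\cA\cap\pi\cB|$ for a uniformly random permutation $\pi\in S_N$. Splitting $Z/\E Z$ along the irreducible representations of $S_N$ gives \emph{levels} $Z_0=1,Z_1,\dots,Z_n$ (Definition~\ref{def:levels}). The level $Z_j$ depends only on the $j$-point marginals of $\cA$ and $\pi\cB$. The \emph{level polynomial}
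\[
\Phi(t)=\sum_{j=0}^n Z_jt^j
\]
satisfies $\Phi(1)=Z/\E Z$, and we can bound it beyond the unit circle.

\begin{theorem}\label{thm:overlap}
For every integer $d\ge3$ there is $c>0$ such that, for all $n,\cA,\cB$ as above, all $\gamma\ge0$, and all complex $t$ with $|t|\le e^{c\gamma}$,
\begin{equation}\label{eq:core}
\E\,|\Phi(t)|^2\le\frac1{(\E Z)^2}\,\E\sum_{\sigma,\tau\in\cA\cap\pi\cB}\exp\left(\frac\gamma n\Big(|\sigma\cap\tau|-\frac nd\Big)^2\right).
\end{equation}
\end{theorem}

At $\gamma=0$, the right side is the usual second moment ratio. If it stays bounded for some $\gamma>0$, then the levels decay exponentially, and the first $O(\log(n/\eps))$ of them determine $Z$ up to an additive error $\eps\E Z$. When $\cA$ and $\cB$ are given by local constraints, these levels can be computed from small connected pieces of the instance.

\paragraph{Perfect matchings in random regular hypergraphs.}
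Let $H$ be a uniformly random $d$-regular $k$-uniform hypergraph on $n$ vertices, where $d,k$ are fixed and $n\to\infty$ through multiples of $k$. Set
\begin{equation}\label{eq:phi}
\phi=\frac1k\left(\log d-(k-1)(d-1)\log\frac d{d-1}\right).
\end{equation}
Cooper, Frieze, Molloy, and Reed \cite{CFMR96} proved that with high probability $H$ has a perfect matching if $\phi>0$, and has none if $\phi<0$; see also Moore \cite{Moo16}. In the same year, Frieze, Jerrum, Molloy, Robinson, and Wormald \cite{FJM+96} gave a randomized approximation scheme for another problem whose decision version is NP-complete, namely counting Hamilton cycles, on random regular graphs. Their method samples matchings in graphs, and no corresponding sampler is known for sparse hypergraphs.

Barvinok and Samorodnitsky \cite{BS11} approximate weighted counts of perfect matchings in complete hypergraphs within a polynomial factor. Song, Yin, and Zhao \cite{SYZ19} count all matchings of a bounded-degree hypergraph when the activity is below the tree uniqueness threshold, whereas perfect matchings correspond to infinite activity. The results closest to ours concern spin systems on random regular graphs. Bencs, Huang, Lee, Liu, and Regts \cite{BHL+26} treat the antiferromagnetic Ising model up to the Kesten--Stigum threshold. Chen, Wang, and Zhang \cite{CWZ26} treat the hardcore model, the antiferromagnetic Potts model, and colorings inside the replica symmetric regime. Neither covers perfect matchings.

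Our main result is the following.

\begin{theorem}\label{thm:main}
For all $d,k\ge2$ there is a deterministic algorithm with the following properties.
\begin{itemize}
\item With probability $1-o(1)$ over $H$, for every $\eps\in(0,1)$, its output $\widehat Z$ on input $(H,\eps)$ satisfies $|\widehat Z-Z(H)|\le\eps Z(H)$.
\item It runs in time $(n/\eps)^{O_{d,k}(1)}$. For $\eps\ge e^{-\kappa n}$, where $\kappa=\kappa(d,k)>0$, it runs in time $O_{d,k}((n/\eps)^{C_0})$ for an absolute constant $C_0$.
\end{itemize}
\end{theorem}

\begin{remark}
For fixed $\eps$, small subgraph conditioning \cite{Jan95,CFMR96} already predicts $Z(H)$ from the numbers of short cycles. The content of Theorem~\ref{thm:main} is that $\eps$ may tend to $0$ with $n$ at any rate. Whether an absolute exponent is possible for the spin systems above is asked in \cite{CWZ26}.
\end{remark}

\begin{remark}
The algorithm does not find a perfect matching, and it does not certify that its input is typical. Exact cover is a locked constraint satisfaction problem in the sense of Zdeborov\'a and M\'ezard \cite{ZM08}, and finding solutions to such problems near the threshold is believed to be hard. The usual reduction from search to counting does not apply, because it does not preserve the input distribution.
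\end{remark}

\begin{remark}
Mean-square bounds for a random polynomial on a circle are combined with Jensen's formula to control its zeros in \cite{EM18,BHL+25,MR25}. We need only what such a bound says about the coefficients. An orthogonal expansion is also truncated in the algorithm of Ji, Jin, and Lu \cite{JJL21} for random permanents. The two positivity facts behind Theorem~\ref{thm:overlap} are the classical Delsarte inequalities and Krein conditions \cite{Del73,BI84}.
\end{remark}

\paragraph{Organization.}
Section~\ref{sec:johnson} collects facts about the Johnson scheme, and Section~\ref{sec:meansquare} proves Theorem~\ref{thm:overlap}. Section~\ref{sec:overlaps} applies it to perfect matchings. Section~\ref{sec:rate} gives an explicit decay rate for the low levels, which is needed only for the absolute exponent. Section~\ref{sec:algorithm} computes these levels and proves Theorem~\ref{thm:main}. Constants may depend on $d$ and $k$ unless they are called absolute.

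\section{Johnson scheme facts}\label{sec:johnson}

Fix $d\ge3$, and put $N=dn$, $p=1/d$, and $q=1-p$. Let $\Omega$ be the set of $n$-element subsets of $[N]$, with the uniform probability measure. Let $\mu$ be the law of the \emph{overlap} $y=|\sigma\cap\tau|$ of two independent elements of $\Omega$, and write $x=y-pn$.

\begin{fact}[{\cite[Section 4.2]{Del73}, \cite[Section III.2]{BI84}, \cite[Section 9.5]{KLS10}}]\label{fact:johnson}
The space $L^2(\Omega)$ is the orthogonal sum of pairwise nonisomorphic, absolutely irreducible representations $U_0,\dots,U_n$ of $S_N$, of dimensions $D_j=\binom Nj-\binom N{j-1}$. The projection of $f$ to $U_j$ is
\[
f^{(j)}(\sigma)=D_j\,\E_{\tau\sim\Omega}\,Q_j(|\sigma\cap\tau|)f(\tau),
\qquad
Q_j(y)=\sum_{i=0}^j(-1)^i\frac{\binom ji\binom{N+1-j}i}{\binom ni\binom{N-n}i}\binom{n-y}i .
\]
The polynomials $P_j=\sqrt{D_j}\,Q_j$ have degree $j$ and form an orthonormal basis of $L^2(\mu)$. On $\{0,\dots,n\}$, the Hahn polynomials $Q_j$ satisfy $yQ_j=s_jQ_{j+1}+(n-s_j-r_j)Q_j+r_jQ_{j-1}$, where
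\[
s_j=\frac{(N+1-j)(N-n-j)(n-j)}{(N+1-2j)(N-2j)},
\qquad
r_j=\frac{j(N-n+1-j)(n+1-j)}{(N+2-2j)(N+1-2j)} .
\]
\end{fact}

In orthonormal form, the recurrence reads
\begin{equation}\label{eq:recurrence}
xP_j=b_{j+1}P_{j+1}+a_jP_j+b_jP_{j-1},\qquad a_j=qn-s_j-r_j,\qquad b_j=\sqrt{s_{j-1}r_j},
\end{equation}
with $b_0=b_{n+1}=0$. It implies that the probability measure $P_j^2\mu$ favors large deviations of the overlap when $j$ is large.

\begin{lemma}\label{lem:spread}
There is $c=c(d)>0$ such that $\E_\mu[x^2P_j^2]\ge2cjn$ for $0\le j\le n$. Moreover, $b_j^2=jN(pq)^2e^{O(j/n)}$ for $1\le j\le n/2$.
\end{lemma}

\begin{proof}
Let $j\ge1$. Since $N\ge3n$, every factor in $s_j$ and $r_j$ other than $j$, $n-j$, and $n+1-j$ lies between $n$ and $N+2$. Hence
\[
b_j^2=\Theta\big(j(n+1-j)^2/n\big),\qquad s_j+r_j=O(n+1-j).
\]
By \eqref{eq:recurrence}, $\E_\mu[x^2P_j^2]\ge a_j^2+b_j^2$. Take a small constant $\delta>0$. If $n+1-j\le\delta n$, then $a_j\ge n/2$ because $q\ge2/3$, and so $a_j^2\ge jn/4$. Otherwise $b_j^2$ is at least a constant times $\delta^2jn$. This proves the first claim. For $j\le n/2$ we have $s_{j-1}=Npq\,e^{O(j/n)}$ and $r_j=jpq\,e^{O(j/n)}$, which gives the second.
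\end{proof}

Call a function $g$ of the overlap \emph{positive definite} if the matrix $(g(|\sigma\cap\tau|))_{\sigma,\tau\in\Omega}$ is positive semidefinite.

\begin{lemma}\label{lem:pd}
The functions $P_j$ and $e^{\gamma x^2/n}$, for $\gamma\ge0$, are positive definite. Every product $g$ of positive definite functions satisfies $\E_\mu g\ge0$.
\end{lemma}

\begin{proof}
The matrix of $P_j$ is a positive multiple of an orthogonal projection, and $x=b_1P_1$. Positive definiteness is preserved by nonnegative combinations and limits, and also by products, by the Schur product theorem. This covers $e^{\gamma x^2/n}$. Finally, $\E_\mu g$ is the average entry of a positive semidefinite matrix.
\end{proof}

\section{Mean-square bound for the level polynomial}\label{sec:meansquare}

Let $f$ and $h$ be the densities of the uniform distributions on $\cA$ and $\cB$ with respect to the uniform distribution on $\Omega$. Let $\pi h$ be the corresponding density for $\pi\cB$. Then $\E Z=|\cA||\cB|/|\Omega|$ and $Z/\E Z=\langle f,\pi h\rangle$.

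\begin{definition}[Levels]\label{def:levels}
For $0\le j\le n$, set
\begin{equation}\label{eq:level}
Z_j=\langle f^{(j)},\pi h^{(j)}\rangle=D_j\,\E_{\sigma\sim\cA,\ \tau\sim\pi\cB}\,Q_j(|\sigma\cap\tau|),
\end{equation}
where $\pi$ is held fixed and $\sigma,\tau$ are independent and uniform.
\end{definition}

Thus $Z_0=1$ and $\sum_jZ_j=Z/\E Z$. Let $\mu_\cA$ be the law of the overlap of two independent uniform members of $\cA$, and define $\mu_\cB$ in the same way. Expand
\[
\alpha=\frac{\mu_\cA}{\mu}=\sum_j\alpha_jP_j,\qquad \beta=\frac{\mu_\cB}{\mu}=\sum_j\beta_jP_j .
\]

\begin{lemma}\label{lem:levels}
We have $\alpha_j,\beta_j\ge0$ and $\E Z_j^2=\alpha_j\beta_j$. For $i\ne j$, we have $\E Z_iZ_j=0$.
\end{lemma}

\begin{proof}
The projection formula gives
\[
\alpha_j=\sqrt{D_j}\,\E_{\sigma,\tau\sim\cA}Q_j(|\sigma\cap\tau|)=\|f^{(j)}\|^2/\sqrt{D_j},
\]
and likewise $\beta_j=\|h^{(j)}\|^2/\sqrt{D_j}$. By Schur orthogonality, $\E Z_iZ_j$ vanishes for $i\neq j$ and equals $\|f^{(j)}\|^2\|h^{(j)}\|^2/D_j$ for $i=j$.
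\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
Put $g=e^{\gamma x^2/n}$. The group $S_N$ acts transitively on pairs of sets with a given overlap $y$. So such a pair lies in $\pi\cB\times\pi\cB$ with probability $|\cB|^2\mu_\cB(y)/(|\Omega|^2\mu(y))$. It follows that the right side of \eqref{eq:core} equals
\begin{equation}\label{eq:overlap-sum}
\sum_y\frac{\mu_\cA(y)\mu_\cB(y)}{\mu(y)}\,g(y)=\E_\mu[\alpha\beta g]=\sum_{i,j}\alpha_i\beta_j\,\E_\mu[P_iP_jg].
\end{equation}
Every term of the last sum is nonnegative, by Lemmas~\ref{lem:pd} and~\ref{lem:levels}. We keep the terms with $i=j$. Jensen's inequality for the probability measure $P_j^2\mu$ and Lemma~\ref{lem:spread} give
\[
\E_\mu[P_j^2g]\ge\exp\Big(\frac\gamma n\,\E_\mu[x^2P_j^2]\Big)\ge e^{2c\gamma j}\ge|t|^{2j}.
\]
Hence \eqref{eq:overlap-sum} is at least $\sum_j\alpha_j\beta_j|t|^{2j}$, which equals $\E|\Phi(t)|^2$ by Lemma~\ref{lem:levels}.
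\end{proof}

\section{Overlaps of perfect matchings in random hypergraphs}\label{sec:overlaps}

\begin{definition}[Configuration model]
Partition the set $[N]$ of \emph{points} in two ways: into $n$ \emph{vertices} of size $d$, and into $m=N/k$ \emph{blocks} of size $k$. The \emph{edges} are the images of the blocks under a uniformly random $\pi\in S_N$. An edge is incident to a vertex once for each point they share.
\end{definition}

With probability bounded away from $0$, no edge repeats a vertex and no two edges have the same vertices. Conditioned on this event, the hypergraph is uniform \cite{CFMR96}. So it suffices to prove Theorem~\ref{thm:main} in the configuration model.

From now on, $\cA$ consists of the sets with exactly one point in each vertex, and $\cB$ consists of the unions of $n/k$ blocks. Then $Z=|\cA\cap\pi\cB|$ is the number of perfect matchings, and Stirling's formula gives
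\begin{equation}\label{eq:mean}
\E Z=d^n\binom m{n/k}\Big/\binom Nn=\Theta(e^{\phi n}).
\end{equation}
We assume $\phi>0$ until the proof of Theorem~\ref{thm:main}. Since $(d-1)\log\frac d{d-1}\ge\log2$, this forces
\begin{equation}\label{eq:params}
d>2^{k-1}\ge k,\qquad\text{and so}\qquad d\ge3\quad\text{and}\quad\theta:=\frac{k-1}{d-1}<1 .
\end{equation}

The next lemma is the second moment calculation of \cite{CFMR96}, with a Gaussian weight added.

\begin{lemma}\label{lem:second}
For some constant $\gamma>0$, the right side of \eqref{eq:core} is $O(1)$. Moreover, $\E Z^2/(\E Z)^2\to(1-\theta)^{-1/2}$.
\end{lemma}

\begin{proof}
The law $\mu_\cA$ is binomial with parameters $n$ and $p$. The law $\mu_\cB$ is supported on multiples of $k$, and
\[
\mu(y)=\frac{\binom ny\binom{N-n}{n-y}}{\binom Nn},\qquad
\mu_\cB(y)=\frac{\binom{n/k}{y/k}\binom{(N-n)/k}{(n-y)/k}}{\binom{N/k}{n/k}} .
\]
Let $\mathsf H$ be the binary entropy function, and put
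\begin{align*}
\psi_0(u)&=\mathsf H(u)+u\log p+(1-u)\log q,\\
\psi_1(u)&=\mathsf H(u)+(d-1)\mathsf H\Big(\frac{1-u}{d-1}\Big)-d\,\mathsf H(p).
\end{align*}
At $y=un$, the exponential rates of $\mu_\cA$, $\mu$, and $\mu_\cB$ are $\psi_0$, $\psi_1$, and $\psi_1/k$. Set $\psi=\psi_0-(1-1/k)\psi_1$. By Stirling's formula, $\mu_\cA\mu_\cB/\mu$ is at most $n^{O(1)}e^{n\psi(u)}$ everywhere. It is $O(n^{-1/2}e^{n\psi(u)})$ for $u$ in any fixed compact subset of $(0,1)$.

Direct calculation gives $\psi(p)=\psi'(p)=0$, $\psi(1)=-\phi<0$, and
\[
ku\,\psi''(u)=-1+\frac{(k-2)u}{1-u}+\frac{(k-1)u}{d-2+u}.
\]
The right side is increasing in $u$, and at $u=p$ it equals $-d(d-k)/(d-1)^2<0$. So there is $u_*\in(p,1]$ such that $\psi$ is strictly concave on $[0,u_*]$ and convex on $[u_*,1]$. On the first interval, $\psi$ is negative except at $p$. On the second, it is negative at both ends and hence throughout. Since $\psi''(p)<0$, compactness gives $\gamma>0$ with
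\[
\psi(u)\le-2\gamma(u-p)^2\qquad\text{for all }u\in[0,1].
\]
Thus \eqref{eq:overlap-sum} is $O\big(n^{-1/2}\sum_ye^{-\gamma x^2/n}\big)+o(1)=O(1)$.

For the limit, we may restrict the sum to $|x|\le n^{0.6}$. On the multiples of $k$ in this range, $\mu_\cA$, $\mu$, and $\mu_\cB/k$ are uniformly asymptotic to centered Gaussian densities in $x$, with variances $npq$, $npq^2$, and $knpq^2$. The resulting Gaussian integral is $\sqrt{q/(1-kp)}=(1-\theta)^{-1/2}$.
\end{proof}

Together with Theorem~\ref{thm:overlap} and Lemma~\ref{lem:levels}, this gives exponential decay of all levels.

\begin{corollary}\label{cor:decay}
There is a constant $R>1$ such that $\sum_{j=0}^nR^{2j}\,\E Z_j^2=O(1)$.
\end{corollary}

To pass from additive to relative error, we need a lower bound on $Z$. It follows from the small subgraph conditioning method of Robinson and Wormald, as applied in \cite{CFMR96,Moo16}. We use Janson's form of the method.

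\begin{theorem}[{\cite[Theorem 1]{Jan95}}]\label{thm:janson}
For each $n$, let $Y\ge0$ have mean $1$, and let $X_1,X_2,\dots$ be nonnegative integer random variables on the same space. Suppose that, as $n\to\infty$, the $X_\ell$ converge jointly to independent Poisson variables with means $\lambda_\ell>0$. Suppose that after reweighting the measure by $Y$, they converge jointly to independent Poisson variables with means $\lambda_\ell(1+\delta_\ell)$, where $\delta_\ell>-1$. If $\E Y^2\to\exp(\sum_\ell\lambda_\ell\delta_\ell^2)<\infty$, then $Y$ converges in distribution to an almost surely positive random variable.
\end{theorem}

\begin{lemma}\label{lem:lower}
With probability $1-o(1)$, we have $Z\ge\E Z/n$.
\end{lemma}

\begin{proof}
Take $Y=Z/\E Z$, and let $X_\ell$ count the cycles of length $2\ell$ in the vertex--edge incidence multigraph. Both Poisson limits are standard method of moments computations \cite{CFMR96}; we recall the means. Without reweighting, $\lambda_\ell=((d-1)(k-1))^\ell/(2\ell)$.

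Reweighting by $Y$ plants a perfect matching. One point of each vertex is marked, as are $n/k$ whole blocks, and $\pi$ is uniform subject to respecting the marks. A cycle keeps its mark when it passes through an edge, which it can do in $k-1$ ways. The numbers of ways to pass through a vertex, indexed by the incoming and outgoing marks, form the matrix
\[
T=\begin{pmatrix}0&d-1\\1&d-2\end{pmatrix},
\]
whose eigenvalues are $d-1$ and $-1$. The limiting mean is therefore $(k-1)^\ell\operatorname{tr}(T^\ell)/(2\ell)=\lambda_\ell(1+\delta_\ell)$, with $\delta_\ell=(-1/(d-1))^\ell>-1$.

Now $\sum_\ell\lambda_\ell\delta_\ell^2=\sum_\ell\theta^\ell/(2\ell)=-\frac12\log(1-\theta)$, which matches Lemma~\ref{lem:second}. The claim follows from Theorem~\ref{thm:janson}.
\end{proof}

\section{Decay rate of the low levels}\label{sec:rate}

The constant $R$ in Corollary~\ref{cor:decay} may be very close to $1$. For the low levels, the same positivity gives an explicit rate.

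\begin{lemma}\label{lem:rate}
There is a constant $\eta>0$ such that $\E Z_j^2=O(n^2\theta^{j/3})$ for $1\le j\le\eta n$.
\end{lemma}

\begin{proof}
For arbitrary sets $\sigma,S\subseteq[N]$, put $\chi_i(\sigma)=(\mathbf 1_{i\in\sigma}-p)/\sqrt{pq}$ and $\chi_S=\prod_{i\in S}\chi_i$. For $0<z\le1$, define
\[
K(\sigma,\tau)=\prod_{i=1}^N\big(1+z\chi_i(\sigma)\chi_i(\tau)\big)=\sum_{r=0}^Nz^rK_r(\sigma,\tau),
\qquad K_r(\sigma,\tau)=\sum_{|S|=r}\chi_S(\sigma)\chi_S(\tau).
\]
Each product $\chi_i(\sigma)\chi_i(\tau)$ is $q/p$, $-1$, or $p/q$, so $K\ge0$. On $\Omega\times\Omega$,
\[
K=(1+zq/p)^y(1-z)^{2n-2y}(1+zp/q)^{N-2n+y}.
\]
Since $q/p+2+p/q=1/(pq)$, the coefficient $K_r$ is a polynomial in $y$ of degree $r$ with leading coefficient $(pq)^{-r}/r!$. It is positive definite by its definition.

Let $1\le j\le n/2$. By Lemmas~\ref{lem:pd} and~\ref{lem:levels}, all terms of $\E_\mu[\alpha K]=\sum_{i,r}\alpha_iz^r\E_\mu[P_iK_r]$ are nonnegative. We keep the one with $i=r=j$. From \eqref{eq:recurrence} we have $\E_\mu[x^jP_j]=b_1\cdots b_j$, so Lemma~\ref{lem:spread} gives
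\begin{equation}\label{eq:one-level}
\E_{\sigma,\tau\sim\cA}K=\E_\mu[\alpha K]\ge\alpha_jz^j\,\frac{b_1\cdots b_j}{j!\,(pq)^j}=\alpha_jz^j\sqrt{N^j/j!}\;e^{O(j^2/n)}.
\end{equation}
The same holds for $\cB$ and $\beta_j$.

Next we bound the left side. For independent and identically distributed $\sigma,\tau$, we have $\E K=\sum_Sz^{|S|}(\E\chi_S)^2$. Under $\cA$, the vertices are independent, $\E\chi_i=0$, and $\E\chi_i\chi_{i'}=-1/(d-1)$ for distinct points of one vertex. Hence
\[
\E_{\sigma,\tau\sim\cA}K=\left(1+\binom d2\frac{z^2}{(d-1)^2}+O(z^3)\right)^n\le\exp\left(\frac{Nz^2}{2(d-1)}+O(nz^3)\right).
\]
A uniform member of $\cB$ is obtained by including each block independently with probability $p$, and conditioning on getting exactly $pm=n/k$ blocks. This event has probability $\Theta(n^{-1/2})$. Since $K\ge0$, we may remove the conditioning from both $\sigma$ and $\tau$ at a cost of $O(n)$:
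\[
\E_{\sigma,\tau\sim\cB}K\le O(n)\left(1+\binom k2z^2+O(z^3)\right)^m\le O(n)\exp\left(\frac{N(k-1)z^2}2+O(nz^3)\right).
\]

Use \eqref{eq:one-level} with $z^2=j(d-1)/N$ for $\cA$, and with $z^2=j/(N(k-1))$ for $\cB$. Since $j!\le e\sqrt j\,(j/e)^j$, multiplying the two bounds gives
\[
\E Z_j^2=\alpha_j\beta_j\le O(n\sqrt j)\;\theta^{j/2}\exp\big(O(j\sqrt{j/n})\big).
\]
If $\eta$ is small and $j\le\eta n$, the last factor is at most $\theta^{-j/6}$.
\end{proof}

\section{Computing the low levels}\label{sec:algorithm}

We reduce the low levels to low-order coefficients of an independence polynomial, and compute those by the connected-subgraph method of Patel and Regts \cite{PR17}.

\begin{lemma}\label{lem:compute}
Given the hypergraph and $1\le J\le n$, the rational numbers $Z_0,\dots,Z_J$ can be computed exactly in time $n^{O(1)}d^{O(J)}$, where both implied constants are absolute.
\end{lemma}

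\begin{proof}
Each $Q_j$ is an explicit polynomial of degree $j$. So by \eqref{eq:level} it suffices to compute, for $i\le J$,
\[
M_i=\E_{\sigma\sim\cA,\ \tau\sim\pi\cB}\binom{|\sigma\cap\tau|}i=\sum_{|S|=i}\Pr[S\subseteq\sigma]\Pr[S\subseteq\tau].
\]
Let $c_{i,a}$ be the number of sets of $i$ points that lie in distinct vertices and meet exactly $a$ edges. Then
\[
M_i=d^{-i}\sum_{a\le\min\{i,\,n/k\}}c_{i,a}\binom{n/k}a\Big/\binom ma .
\]

Call a nonempty subset of an edge a \emph{fragment} if its points lie in distinct vertices. Let $\Gamma$ be the graph on fragments in which two are adjacent if they lie in the same edge or meet a common vertex. By \eqref{eq:params}, $\Gamma$ has at most $2d^2n$ nodes and maximum degree $\Delta\le kd2^k\le2d^3$. Splitting a set of points according to edges shows that $c_{i,a}$ counts the independent sets of $\Gamma$ with $a$ fragments and $i$ points in total.

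For a set $W$ of fragments, define the formal power series
\[
I_W=\sum_{\substack{Y\subseteq W\\ \text{independent}}}\ \prod_{F\in Y}uv^{|F|},
\qquad
L_W=\sum_{W'\subseteq W}(-1)^{|W\setminus W'|}\log I_{W'} .
\]
Then $c_{i,a}$ is the coefficient of $u^av^i$ in $I_{V(\Gamma)}$, and M\"obius inversion gives $\log I_{V(\Gamma)}=\sum_WL_W$. Two observations restrict this sum.
\begin{itemize}
\item If $W$ splits into two nonempty parts with no edge of $\Gamma$ between them, then $\log I_{W'}$ is a sum of two terms, each depending on one part only. Hence $L_W=0$.
\item If each fragment is given its own variable, then $L_W$ vanishes when the variable of any $F\in W$ is set to $0$. Hence $L_W$ is divisible by $u^{|W|}$.
\end{itemize}
Modulo $u^{J+1}$, we therefore need only the connected sets $W$ with $|W|\le J$. Each is the set of nodes visited by a walk of length at most $2J$, so we can list them in time $n^{O(1)}d^{O(J)}$. For each one, we compute $L_W$ modulo $u^{J+1}$ by enumerating subsets, in time $2^{O(J)}$. Summing and exponentiating modulo $u^{J+1}$ gives all the required $c_{i,a}$. Every rational number involved has polynomially many bits in $J$ and $\log(dn)$.
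\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\phi<0$, then $Z=0$ with probability $1-o(1)$ by \eqref{eq:mean}, and we output $0$. If $\phi=0$, then $d^{(k-1)(d-1)-1}=(d-1)^{(k-1)(d-1)}$. As $d$ and $d-1$ are coprime, this forces $d=k=2$. The input is then a union of cycles, and we count exactly.

Suppose $\phi>0$, and let $R$ and $\eta$ be the constants from Corollary~\ref{cor:decay} and Lemma~\ref{lem:rate}. By these two results, Markov's inequality, and Lemma~\ref{lem:lower}, the following hold together with probability $1-o(1)$:
\[
Z\ge\frac{\E Z}n,\qquad |Z_j|\le nR^{-j}\ \ (1\le j\le n),\qquad |Z_j|\le n^2\theta^{j/6}\ \ (1\le j\le\eta n).
\]
This event does not depend on $\eps$. The algorithm outputs
\[
\widehat Z=\E Z\cdot\sum_{j\le\min\{J,n\}}Z_j
\]
for a value of $J$ chosen below, using the exact formula for $\E Z$ in \eqref{eq:mean} and Lemma~\ref{lem:compute}. On the event above,
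\begin{equation}\label{eq:error}
\frac{|\widehat Z-Z|}Z\le n\sum_{J<j\le n}|Z_j|\le\min\left\{n^3R^{-J},\ \ n^4\theta^{J/6}+n^3R^{-\eta n}\right\}.
\end{equation}

\medskip\noindent\textbf{Case $\eps<2n^3R^{-\eta n}$.}
Take $J=\lceil\log(n^3/\eps)/\log R\rceil$. The first bound in \eqref{eq:error} is at most $\eps$, and the running time is $n^{O(1)}d^{O(J)}=(n/\eps)^{O_{d,k}(1)}$.

\medskip\noindent\textbf{Case $\eps\ge2n^3R^{-\eta n}$.}
Take $J=\lceil6\log(2n^4/\eps)/\log(1/\theta)\rceil$. The second bound in \eqref{eq:error} is at most $\eps$. By \eqref{eq:params}, we have $1/\theta>(d-1)/\log_2d$. For $d\ge3$ this is at least $d^{c_0}$, for an absolute constant $c_0>0$. Hence
\[
d^J\le d\,(2n^4/\eps)^{6/c_0},
\]
and the running time is $O_{d,k}((n/\eps)^{C_0})$ for an absolute constant $C_0$. With $\kappa=\frac12\eta\log R$, this case includes every $\eps\ge e^{-\kappa n}$ once $n$ is large enough in terms of $d$ and $k$.
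\end{proof}

\end{document}
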